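\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\ran}{\operatorname{ran}}

\title{Poisson Rigidity for Groups of $C^{1}$-Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ergodic probability preserving action of the identity component of the $C^{1}$-diffeomorphism group of a closed manifold is either whirly or has a spatial Poisson suspension as a factor. We further solve the point-realization problem for these actions: an action is spatial exactly when it is generated by local point processes on finite configurations, and the local point processes of least order are always Poisson. We also show that every ergodic nonsingular action with no invariant probability factors onto a configuration space. These results are converses to constructions of Avraham-Re'em \& Roy.
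\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Poisson suspension turns an infinite measure preserving action into a probability preserving one. Avraham-Re'em \& Roy \cite{AR} showed that for every Polish group this can be done pointwise, provided that the action is continuous and the measure is locally finite. This gave them ergodic pointwise actions of diffeomorphism groups: act on the manifold, pass to the Maharam extension, and suspend. Pointwise actions of large groups are scarce \cite{GTW,AP}, and one would like to know what other sources they have. In this work we show that in regularity $C^{1}$ every such action lies above one of the basic examples, and we determine which probability preserving actions can be realized pointwise.

Throughout, $M$ is a closed connected smooth manifold of dimension $d\geq1$, and
$$G=\mathrm{Diff}^{1}_{o}(M)$$
is the identity component of its group of $C^{1}$-diffeomorphisms, with the $C^{1}$-topology. An {\bf action} is a continuous homomorphism from $G$ to the group of measure preserving (or, when so stated, nonsingular) transformations of a standard measure space, modulo null sets. It is {\bf spatial} if it is isomorphic to one that comes from a Borel action on points. At the other extreme, a probability preserving action is {\bf whirly} if for all sets $A,B$ of positive measure there are elements $g$ arbitrarily close to the identity such that $gA\cap B$ has positive measure. An ergodic action is whirly exactly when it has no nontrivial spatial factor \cite{GW}.

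A {\bf locally finite Polish action} is a continuous action on a Polish space that preserves a locally finite measure, here infinite and non-atomic. Its Poisson suspension is spatial \cite[Theorem 4]{AR}, and we call it a {\bf spatial Poisson suspension}. Our first result says that these suspensions are the only obstruction to whirliness.

\begin{theorem}
\label{T1}
Every ergodic probability preserving action of $G$ satisfies exactly one of the following.
\begin{enumerate}
\item It is whirly.
\item It has a spatial Poisson suspension as a factor.
\end{enumerate}
\end{theorem}

This follows from a description of all the ergodic spatial probability preserving actions. Let $\C_{k}$ be the manifold of $k$-element subsets of $M$, called {\bf configurations}. For an open set $U\subset M$, let $G_{U}$ be the closure of the group of diffeomorphisms that are isotopic to the identity by an isotopy compactly supported in $U$.

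\begin{dfn}[Local point process]
\label{D:local}
Let $G\curvearrowright(\Omega,\F,\PP)$ be a probability preserving action. A {\bf local point process} of {\bf order} $k\geq1$ is a random finite set $N\subset\C_{k}$, defined on $\Omega$, with the following properties.
\begin{enumerate}
\item Its intensity $C\mapsto\E|N\cap C|$ is finite and absolutely continuous.
\item For every open $U\subset M$ and $g\in G_{U}$, for a.e. $\omega$, the sets $N(g\omega)$ and $N(\omega)$ contain the same configurations disjoint from $U$.
\end{enumerate}
\end{dfn}

Thus, whether a configuration belongs to $N$ is decided near that configuration. No equivariance is required. For example, in the suspension of the Maharam extension $M\times\R$, the Poisson points that fall in a set of finite measure project to a local point process of order $1$. Attach independent signs to the pairs of Poisson points. Then the positive pairs among the points just selected give a local point process of order $2$.

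\begin{theorem}
\label{T2}
For every ergodic probability preserving action of $G$ the following hold.
\begin{enumerate}
\item Its largest spatial factor is the factor generated by its local point processes. In particular, the action is spatial if and only if it is generated by local point processes.
\item Suppose that there is a nonzero local point process, and let $k$ be the least order of one. Then the variables $|N|$, with $N$ ranging over the local point processes of order $k$, form a Poisson point process. The factor that they generate is a spatial Poisson suspension.
\end{enumerate}
\end{theorem}

Theorem \ref{T2} belongs to the line of the representation theorems of de Finetti, Aldous, Hoover and Kallenberg \cite{Kal}, which start from a given random array or random measure. Here the action is abstract, and the points have to be found. It also resembles the description of classical noises as products of a Gaussian part and a Poisson part \cite{Fel,Tsi}. In a noise, complementary regions together carry all the randomness. The example of signs on pairs shows that this fails in our setting. The hypothesis on the regularity cannot be dropped, since Theorem \ref{T2}(1) is false for smooth diffeomorphisms (see Section \ref{S:open}).

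We turn to nonsingular actions. Avraham-Re'em \& Roy ask about the relations between actions of types $\mathrm{II}_{1}$, $\mathrm{II}_{\infty}$ and $\mathrm{III}$ of a Polish group \cite[\S8]{AR}. For diffeomorphism groups, their examples of the last two types lie over the tautological action on $M$. We show that for $G$ this is forced, once $M$ is replaced by a configuration space.

\begin{theorem}
\label{T3}
Let $G\curvearrowright(\Omega,[\PP])$ be an ergodic nonsingular action that preserves no probability equivalent to $\PP$. Then there are $k\geq1$ and an equivariant map $\Phi:\Omega\to\C_{k}$ that takes $\PP$ to the volume class. Moreover, there is a probability equivalent to $\PP$ whose restriction to $\{\Phi\cap U=\emptyset\}$ is $G_{U}$-invariant for every open $U\subset M$.
\end{theorem}

This has the shape of the Nevo--Zimmer structure theorem for higher rank Lie groups \cite{NZ}, with no stationarity assumption. For oligomorphic groups, nonsingular actions were described by Tsankov \cite{Tsa}. Theorems \ref{T1} and \ref{T3} immediately give the following.

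\begin{cor}
Every ergodic nonsingular spatial action of $G$ on a non-atomic space has as a factor either the tautological action on some $\C_{k}$, $k\geq1$, or a spatial Poisson suspension.
\end{cor}

The proofs start from the vectors fixed by the groups $G_{U}$. These define a spectral measure on closed subsets of $M$, which turns out to live on finite sets (Section \ref{S:spectral}). Positivity then attaches a finite set to almost every point of a measure space (Section \ref{S:nonsingular}). In Section \ref{S:realization}, a discrete Girsanov transform shows that spatial actions carry no continuous martingales, and we assemble the jumps into local point processes. The Poisson law appears in Section \ref{S:Poisson}, through Watanabe's characterization.

Several ideas are borrowed. The study of diffeomorphism groups through configurations and local subgroups goes back to Ismagilov \cite{Ism} and Vershik, Gelfand \& Graev \cite{VGG}. Spectral sets are due to Tsirelson \cite{Tsi}. Conditional independence was derived from commuting projections onto fixed vectors by Jahel \& Tsankov \cite{JT}. Whirliness of particular Gaussian actions was proved in \cite{GTW,MS}.

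\section{General preliminaries}

Hilbert spaces are real and separable, and representations are orthogonal and strongly continuous. Koopman representations are denoted by $\pi$. Sets and $\sigma$-algebras are taken modulo null sets, and a factor is an invariant sub-$\sigma$-algebra.

Following \cite{AR}, a {\bf Poisson point process} with base $(Z,\mu)$ is a family of random variables $P_{A}$, $A\subset Z$, that is additive in $A$ and such that $P_{A}$ is Poisson distributed with mean $\mu(A)$. An action is {\bf Poissonian} with base action $G\curvearrowright(Z,\mu)$ if it is generated by such a family and $P_{A}\circ g=P_{g^{-1}A}$. A bounded function $u$ is {\bf $G$-continuous} if $\|u\circ g-u\|_{\infty}\to0$ as $g\to e$. We use the following results.

\begin{thm}
\label{T:cited}
\leavevmode
\begin{enumerate}
\item \cite{GTW,GW} A probability preserving action is spatial if and only if its $G$-continuous functions generate its $\sigma$-algebra. In general they generate the largest spatial factor, and an ergodic action is whirly if and only if this factor is trivial.
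\item \cite[Theorem C]{HL} If the integrable $G$-continuous functions of a non-atomic $\sigma$-finite measure preserving action are dense in $L^{1}$, then the action is isomorphic to a continuous action on a locally compact Polish space with a Radon measure.
\item \cite[Theorems 1 and 4]{AR} A Poissonian action is determined up to isomorphism by its base action, and it is spatial if the latter is a locally finite Polish action.
\end{enumerate}
\end{thm}

The groups $G_{U}$ have the following standard properties.
\begin{enumerate}
\item[(L1)] $G_{M}=G$ and $gG_{U}g^{-1}=G_{gU}$. If $U\cap V=\emptyset$ then $G_{U}$ and $G_{V}$ commute.
\item[(L2)] The group $\Gamma_{U}$ generated by the flows of smooth vector fields compactly supported in $U$ is dense in $G_{U}$.
\item[(L3)] If $U=\bigcup_{i}U_{i}$, then the groups $G_{U_{i}}$ generate a dense subgroup of $G_{U}$.
\item[(L4)] If $g$ is close enough to $e$ and is the identity on an open set $V$, then $g\in G_{M\setminus K}$ for every compact $K\subset V$.
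\end{enumerate}
For (L2), smooth the isotopy and approximate its generator by a vector field that is piecewise constant in time. For (L3), use a partition of unity and Trotter's product formula. For (L4), move each $x$ to $gx$ along the short geodesic.

A chart is a diffeomorphism of $\R^{d}$ onto an open subset of $M$. Balls and cubes are open and are taken in charts, unless stated otherwise. For $g$ compactly supported in a chart put
$$|g|=\sup\nolimits_{x}\|Dg(x)-I\|.$$
This quantity is unchanged under conjugation by homotheties, and $|gh|=\max(|g|,|h|)$ when the supports are disjoint. If the supports stay in a fixed ball, then $|g|\to0$ implies $g\to e$.

Finally, the projection onto the fixed vectors of a group of orthogonal operators lies in the strongly closed convex hull of the group, by the Alaoglu--Birkhoff theorem.

\section{Spectral sets}
\label{S:spectral}

Let $\pi$ be a representation of $G$, and let $\Pi_{U}$ be the projection onto the $G_{U}$-fixed vectors. Let $\C=\bigsqcup_{k\geq0}\C_{k}$ be the space of finite subsets of $M$.

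\begin{thm}
\label{T:spectral}
There is a unique projection-valued measure $\Sp$ on $\C$ with
$$\Sp(\{F:F\cap U=\emptyset\})=\Pi_{U}\quad\text{for every open }U\subset M.$$
It satisfies $\pi(g)\Sp(C)\pi(g)^{-1}=\Sp(gC)$, it commutes with the commutant of $\pi$, and it is absolutely continuous on each $\C_{k}$.
\end{thm}

The proof needs two ingredients. The first says that hypersurfaces are invisible.

\begin{lem}
\label{L:wall}
If $S$ is a relatively closed smooth hypersurface in an open set $U$, then $\Pi_{U\setminus S}=\Pi_{U}$.
\end{lem}

\begin{proof}
Let $w$ be fixed by $G_{U\setminus S}$. Near a point of $S$, take a chart $(x,y)\in\R^{d-1}\times\R$ inside $U$ in which $S=\{y=0\}$. By (L3) it suffices to show that $w$ is fixed by $G_{B}$ for $B=(-1,1)^{d}$.

Let $\tau_{t}$ be the flow of a compactly supported field that equals $\partial_{y}$ on $[-3,3]^{d}$, and let $0<t<1$. The flow of $-\chi y\partial_{y}$, for a suitable cutoff $\chi$ vanishing near $S$, provides $k\in G_{U\setminus S}$ with $kB\subset(-1,1)^{d-1}\times(-t,t)$. Then $\tau_{t}kB$ misses $S$. Hence for $g\in G_{B}$ the element $kgk^{-1}$ fixes $\pi(\tau_{t})^{-1}w$, and
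$$\|\pi(g)w-w\|=\|\pi(kgk^{-1})w-w\|\leq2\|\pi(\tau_{t})^{-1}w-w\|.$$
Let $t\to0$.
\end{proof}

The second ingredient is proved in Appendix \ref{A:gap}. Here $2B$ denotes the concentric ball of twice the radius.

\begin{prop}[Local spectral gap]
\label{P:gap}
For every $\eta>0$ there is $\kappa=\kappa(\eta,d)\in(0,1)$ with the following property. For every ball $B$, the weakly closed convex hull of $\{\pi(g):g\in G_{2B},\,|g|\leq\eta\}$ contains an operator $T_{B}$ with
$$0\leq T_{B}\leq1-\kappa(1-\Pi_{B}).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:spectral}]
\emph{Part 1: a measure on closed sets.} Let $B$ be a ball and let $V$ be open. By Lemma \ref{L:wall}, (L1) and (L3),
$$\Pi_{V}=\Pi_{V\setminus\partial B}=\Pi_{V\cap B}\Pi_{V\setminus\overline{B}}.$$
The projection $\Pi_{B}$ lies below the first factor and commutes with the second, so it commutes with $\Pi_{V}$. By (L3), $\Pi_{\bigcup U_{i}}=\bigwedge_{i}\Pi_{U_{i}}$. Therefore all the $\Pi_{U}$ commute.

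Fix a countable base $\mathcal{O}$ of balls. Consider the joint spectral measure of $(\Pi_{B})_{B\in\mathcal{O}}$ on $\{0,1\}^{\mathcal{O}}$. Almost every $\xi$ has two properties:
\begin{itemize}
\item $\xi_{B}=1$ if $B$ is covered by finitely many $B'$ with $\xi_{B'}=1$;
\item $\xi_{B}=1$ if $\xi_{B'}=1$ for all $B'$ with $\overline{B'}\subset B$.
\end{itemize}
By compactness, the closed set $F=M\setminus\bigcup\{B:\xi_{B}=1\}$ then misses $B$ exactly when $\xi_{B}=1$. Its law is a projection-valued measure $\Sp$ on the closed subsets of $M$ that satisfies the required formula. The events $\{F\cap U=\emptyset\}$ form a generating $\pi$-system. This gives uniqueness, equivariance and the assertion on the commutant.

\emph{Part 2: finiteness.} Let $v$ be a unit vector and put $\mu_{v}=\langle\Sp(\cdot)v,v\rangle$. Fix a chart, its unit cube $Q$, and $\delta>0$. Choose $\eta$ such that $\|\pi(g)v-v\|\leq\delta$ for all $g$ with $|g|\leq\eta$ that are supported in a fixed large ball around $Q$.

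Let $B_{1},\dots,B_{n}$ be small balls meeting $Q$ whose doubles are disjoint, and let $N(F)$ be the number of them that meet $F$. The operators attached to different balls commute. The product $\prod T_{B_{i}}$ lies in the weakly closed convex hull of the operators $\pi(g)$ with $g$ as above. Hence
$$1-\delta\leq\Big\langle\prod\nolimits_{i}T_{B_{i}}v,v\Big\rangle\leq\int(1-\kappa)^{N(F)}\,d\mu_{v}(F).$$
For every small $r$, the cube $Q$ is covered by $c_{d}$ such families of balls of radius $r$, where $c_{d}$ depends only on $d$. If $F\cap Q$ is infinite, then the largest of the $c_{d}$ counts tends to infinity as $r\to0$. By Fatou's lemma, $\mu_{v}(F\cap Q\text{ is infinite})\leq c_{d}\delta$. Since $\delta$ is arbitrary and $M$ is covered by finitely many such cubes, $\Sp$ lives on $\C$.

\emph{Part 3: absolute continuity.} The map $g\mapsto g_{*}\mu_{v}=\mu_{\pi(g)v}$ is continuous in total variation. Near any point of $\C_{k}$, the small translations in product coordinates are realized by elements of $G$ close to $e$. So $\mu_{v}$ is locally a limit in total variation of its convolutions with smooth kernels.
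\end{proof}

For a Borel set $A\subset M$ put
$$E_{A}=\Sp(\{F:F\subset A\}),\quad\text{so that}\quad E_{A}E_{A'}=E_{A\cap A'}.$$
For closed $A$ we have $E_{A}=\Pi_{M\setminus A}$. By absolute continuity, $E_{A}$ is strongly continuous in $A$ for convergence in volume. In particular, every $E_{A}$ is an increasing limit of projections $E_{K}$ with $K\subset A$ compact.

A {\bf box} $c=c_{1}\times\dots\times c_{k}$, with disjoint Borel factors $c_{i}\subset M$, is the set of $F\in\C_{k}$ that have one point in each $c_{i}$. We write $[c]=\bigcup_{i}c_{i}$ and $f_{c}=\Sp(c)f$. A {\bf partition} of a box is a product of finite Borel partitions of its factors. Its mesh is the largest diameter of a cell in those partitions.

\section{Nonsingular actions}
\label{S:nonsingular}

The next lemma turns the spectral set into a function on the underlying space. We will apply it to nonsingular actions here, and to jumps of martingales in Section \ref{S:realization}. The support of a separable space of functions is the essential union of the supports of its members.

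\begin{lem}
\label{L:positive}
Let $L$ be a separable closed sublattice of an $L^{2}$-space, with support $Z$. Let $\Sp$ be a projection-valued measure on $\C$, acting on $L$, such that every $E_{A}$ preserves positivity. Then there are $h\in L$, with $h>0$ a.e. on $Z$, and a measurable map $\Phi:Z\to\C$, such that
$$\Sp(C)h=1_{\{\Phi\in C\}}h\quad\text{for every Borel }C\subset\C.$$
The support of $\ran E_{A}$ is $\{\Phi\subset A\}$.
\end{lem}

\begin{proof}
If $Y$ is the support of some $0\leq e\in L$, then multiplication by $1_{Y}$ acts on $L$, since $1_{Y}f=\lim f\wedge ne$ for $f\geq0$. The same formula proves the following.
\begin{equation}
\label{eq:band}
\text{If every $E_{A}e$ is supported in $Y$, then $1_{Y}$ commutes with $\Sp$.}
\end{equation}

If $f=E_{A}f$ then $|f|\leq E_{A}|f|$, and comparing norms gives equality. So $\ran E_{A}$ is a sublattice, and its support $Z_{A}$ is the support of some $0\leq e_{A}\in\ran E_{A}$. By \eqref{eq:band}, $1_{Z_{A}}$ commutes with $\Sp$. Next,
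\begin{equation}
\label{eq:meet}
Z_{A}\cap Z_{A'}=Z_{A\cap A'}.
\end{equation}
Indeed, the function $f=1_{Z\setminus Z_{A\cap A'}}e_{A}$ is in $\ran E_{A}$. Hence $\langle f,e_{A'}\rangle=\langle f,E_{A\cap A'}e_{A'}\rangle=0$, which gives the nontrivial inclusion.

Call $h\geq0$ \emph{pure} if every $\Sp(C)h$ is the restriction of $h$ to a measurable set. We construct a nonzero pure vector, assuming $L\neq0$. Choose $f\neq0$ in $\ran\Sp(U_{1}\times\dots\times U_{l})$ for some box, with $l\geq0$. For $I\subset\{1,\dots,l\}$ write $U_{I}=\bigcup_{i\in I}U_{i}$. Let $I$ be minimal such that $1_{Z_{U_{I}}}f\neq0$, and replace $f$ by this function. Then $f$ is supported in
$$Y=Z_{U_{I}}\setminus\bigcup\nolimits_{i\in I}Z_{U_{I\setminus\{i\}}}.$$
The vector $h=E_{U_{I}}|f|$ is supported in $Y$. It is nonzero because $\langle|f|,e_{U_{I}}\rangle>0$.

Partition the box $\prod_{i\in I}U_{i}$ into boxes $c$. Accordingly $f=\sum_{c}f^{(c)}$, with $f^{(c)}\in\ran E_{[c]\cup U_{I^{c}}}$. By \eqref{eq:meet}, $f^{(c)}$ is supported in $Y\cap Z_{[c]}$, and these sets are pairwise disjoint. Therefore
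$$h=\sum\nolimits_{c}h^{(c)},\qquad h^{(c)}=E_{U_{I}}|f^{(c)}|\in\ran E_{[c]},$$
and $h^{(c)}$ is supported in $Y\cap Z_{[c]}$.

Each $E_{U_{I\setminus\{i\}}}$ annihilates the functions supported in $Y$. So the spectral sets of $h^{(c)}$ lie in $[c]$ and meet every factor of $c$. Since the partition can be arbitrarily fine, the spectral sets of $h$ have exactly one point in each $U_{i}$, $i\in I$. Thus $h^{(c)}=\Sp(c)h$, and this is a restriction of $h$. Orthogonal restrictions of $h$ have disjoint supports. So the sets $C$ for which $\Sp(C)h$ is a restriction of $h$ form a Dynkin system, and $h$ is pure.

By \eqref{eq:band}, the support of a pure vector reduces $\Sp$, so we can repeat the construction in its complement. A weighted sum of a maximal family of disjointly supported pure vectors is a pure vector $h$ with support $Z$. The map taking $C$ to the support of $\Sp(C)h$ is a Boolean $\sigma$-homomorphism, hence is induced by a measurable map $\Phi$. Finally, as $h>0$ and $E_{A}$ preserves positivity, $Z_{A}$ is the support of $E_{A}h$.
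\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In the Koopman representation each $E_{A}$ is a limit of convex combinations of the $\pi(g)$, so it preserves positivity. Apply Lemma \ref{L:positive} to $L^{2}(\Omega,\PP)$. The map $\Phi$ is determined by the supports $Z_{A}$, and $gZ_{A}=Z_{gA}$. Hence $\Phi$ is equivariant, and $|\Phi|$ is a constant $k$ by ergodicity.

The vector $1_{\{\Phi\cap U=\emptyset\}}h=\Pi_{U}h$ is $G_{U}$-fixed. This means that the restriction of $h^{2}\PP$ to $\{\Phi\cap U=\emptyset\}$ is $G_{U}$-invariant. If $k=0$, then $h^{2}\PP$ is $G$-invariant, so $k\geq1$. The law of $\Phi$ under $h^{2}\PP$ is the spectral measure of $h$, which is absolutely continuous. It is also quasi-invariant, and $G$ is transitive on $\C_{k}$, so it is in the volume class.
\end{proof}

\section{The point-realization problem}
\label{S:realization}

From now on $G\curvearrowright(\Omega,\F,\PP)$ is an ergodic probability preserving action.

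\subsection{Preliminaries: local martingale structure}

For closed $A$, the operator $E_{A}$ is the conditional expectation onto the $G_{M\setminus A}$-invariant sets. By taking limits, every $E_{A}$ is the conditional expectation onto a $\sigma$-algebra $\F_{A}$. These conditional expectations commute, and $\F_{\emptyset}$ is trivial. Consequently, if $R,A_{1},\dots,A_{n}$ are disjoint, then the $\F_{A_{i}\cup R}$ are conditionally independent given $\F_{R}$.

Write $\C_{k}(A)=\{F\in\C_{k}:F\subset A\}$. Condition (2) of Definition \ref{D:local} says that $N\cap\C_{k}(A)$ is $\F_{A}$-measurable for closed $A$. By condition (1) this extends to all Borel sets $A$.

Fix a cube $B$, normalized to have Lebesgue measure $1$, and put $R=M\setminus B$ and
$$H_{B}=\ran\Sp(\{F:|F\cap B|=1\}).$$
Equivalently, $f\in H_{B}$ if $f=\sum_{Q}(E_{Q\cup R}-E_{R})f$ for the partition of $B$ into the dyadic cubes $Q$ of each generation. In particular, $H_{B}$ is a module over $L^{\infty}(\F_{R})$. For $f\in H_{B}$ and Borel $A\subset B$ put
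$$f^{A}=E_{A\cup R}f,\qquad\lambda_{f}(A)=E_{R}\big[(f^{A})^{2}\big].$$
Then $f^{A}$ is additive in $A$, $E_{R}f^{A}=0$, and $\lambda_{f}$ is a random measure on $B$.

\begin{lem}
\label{L:ac}
Almost surely, $\lambda_{f}$ is absolutely continuous.
\end{lem}

\begin{proof}
Elements $g\in G_{B}$ fix $\F_{R}$, so $\lambda_{\pi(g)f}=g_{*}\lambda_{f}$. By the Cauchy--Schwarz inequality, $\E\|\lambda_{f}-\lambda_{f'}\|_{\mathrm{TV}}\leq\|f-f'\|\,\|f+f'\|$. Hence on each compact subset of $B$, the measure $\lambda_{f}$ is a limit in mean total variation of its convolutions with smooth kernels.
\end{proof}

Identify $B$ with $[0,1]$, up to null sets, so that the dyadic cubes of generation $n$ become the consecutive intervals of length $2^{-dn}$. Then $t\mapsto f^{[0,t]}$ is a square integrable martingale for the filtration $(\F_{[0,t]\cup R})$. We take its c\`adl\`ag version, and denote its jump at $x\in B$ by $\Delta f(x)$. We have $\Delta f^{A}=1_{A}\Delta f$, first for intervals and then by continuity for all $A$. Let $H_{B}^{c}$ consist of those $f\in H_{B}$ whose martingale is continuous.

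We use the basic theory of square integrable martingales freely \cite[\S I.4]{JS}. In particular, the sums $\sum_{Q}(f^{Q})^{2}$ over the dyadic generations converge in $L^{1}$, and so they are uniformly integrable.

The goal of this section is the following theorem.

\begin{thm}
\label{T:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The action is spatial.
\item[(b)] $H_{B}^{c}=0$ for every cube $B$.
\item[(c)] The action is generated by its local point processes.
\end{enumerate}
\end{thm}

\subsection{Continuous martingales}

The next proposition shows that each of (a) and (c) implies (b).

\begin{prop}
\label{P:continuous}
The space $H_{B}^{c}$ is orthogonal to
\begin{enumerate}
\item every $G$-continuous function $u$;
\item every bounded function $Y$ of the counts $|N_{1}|,\dots,|N_{m}|$ of finitely many local point processes.
\end{enumerate}
\end{prop}

\begin{proof}
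Let $f\in H_{B}^{c}$. Below, $Q$ runs over the dyadic cubes of generation $n$. Note that $\max_{Q}|f^{Q}|\to0$ a.s. as $n\to\infty$.

(1) Multiplying by indicators of sets in $\F_{R}$ and by constants, we may assume that $\lambda_{f}(B)\leq1$. Fix $t\in(0,\frac12]$ and $\delta,\epsilon>0$.

\emph{Step 1: $f$ is almost a coboundary.} Choose a closed concentric cube $K\subset B$ so large that $\|f^{A}\|\leq\delta$ whenever $A$ has measure at most that of $B\setminus K$. Let $g$ be a small positive time map of a field $\beta\partial_{1}$, where $0\leq\beta\in C_{c}^{\infty}(B)$ and $\beta=1$ near $K$. Then $g^{j}K\cap K=\emptyset$ for all $j$ beyond some $j_{0}$.

Let $g_{Q}$ be the homothetic copy of $g$ in $Q$. For a set $I$ of cubes of generation $n$ put $g_{I}=\prod_{Q\in I}g_{Q}$. Since $|g_{I}|\leq|g|$, we can choose $g$ so that
\begin{equation}
\label{eq:eps}
\|\pi(g_{I})^{-1}u-u\|_{\infty}\leq\epsilon\quad\text{for all $n$ and $I$.}
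\end{equation}

Let $T=\pi(\prod_{Q}g_{Q})$, and let $K_{n}$ be the union of the copies of $K$. For $j>j_{0}$ we have $T^{j}f^{K_{n}}\perp f^{K_{n}}$, and hence $|\langle T^{j}f,f\rangle|\leq2\delta$. So for a large $\ell$, independent of $n$, the average $\bar f=\frac{1}{\ell}\sum_{j<\ell}T^{j}f$ has $\|\bar f\|^{2}\leq3\delta$. Put
$$h=f-\bar f=(1-T)z,\qquad z=\frac{1}{\ell}\sum_{j<\ell}\sum_{i<j}T^{i}f.$$
Then $\lambda_{h}(B)\leq4$ and $\lambda_{z}(B)\leq\ell^{2}$. Also $h^{Q}=(1-\pi(g_{Q}))z^{Q}$, because $g_{Q'}$ fixes $\F_{Q\cup R}$ for $Q'\neq Q$.

\emph{Step 2: a change of measure.} Let $\tau$ be the truncation of $\R$ to $[-\frac12,\frac12]$, and put
$$\phi_{Q}=\tfrac12-\tau(tz^{Q}),\qquad\psi_{Q}=\pi(g_{Q})\phi_{Q}-\phi_{Q},\qquad D=\prod\nolimits_{Q}(1+\psi_{Q}).$$
The functions $w_{I}=\prod_{Q\in I}\phi_{Q}\prod_{Q\notin I}(1-\phi_{Q})$ are nonnegative and sum to $1$. Expanding the product gives $D=\sum_{I}\pi(g_{I})w_{I}$. By \eqref{eq:eps},
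\begin{equation}
\label{eq:girsanov}
|\langle u,D-1\rangle|=\Big|\sum\nolimits_{I}\langle\pi(g_{I})^{-1}u-u,w_{I}\rangle\Big|\leq\epsilon.
\end{equation}

\emph{Step 3: linearization.} The function $\Psi(x)=(x-\tau(x))^{2}$ is convex, vanishes near $0$, and is at most $x^{2}$. The variable $z^{Q}$ is an average of variables each of which is zero or is distributed as $\ell f^{Q}$. Hence
\begin{equation}
\label{eq:lindeberg}
\sum\nolimits_{Q}\|\psi_{Q}-th^{Q}\|^{2}\leq4\sum\nolimits_{Q}\E\Psi(t\ell f^{Q})\xrightarrow[n\to\infty]{}0,
\end{equation}
by continuity of the martingale and uniform integrability.

Given $\F_{R}$, the $\psi_{Q}$ are independent and centred. So with $q=\sum_{Q}E_{R}\psi_{Q}^{2}$,
$$E_{R}\Big(D-1-\sum\nolimits_{Q}\psi_{Q}\Big)^{2}\leq e^{q}-1-q.$$
We have $q\leq4t^{2}\ell^{2}$. By \eqref{eq:lindeberg} we also have $\sqrt q\leq2t+o(1)$ in probability. It follows that $\limsup_{n}\|D-1-th\|\leq4t^{2}$. Together with \eqref{eq:girsanov} this gives
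$$|\langle u,f\rangle|\leq\epsilon/t+\big(4t+\sqrt{3\delta}\big)\|u\|.$$
Let $\epsilon,\delta\to0$, and then let $t\to0$.

(2) Define $Y^{Q}$ like $Y$, after deleting all the configurations that meet $Q$. It is $\F_{M\setminus Q}$-measurable, hence orthogonal to $f^{Q}$. The set $I$ of cubes with $Y^{Q}\neq Y$ has at most $W=\sum_{j}k_{j}|N_{j}|$ elements, where $k_{j}$ is the order of $N_{j}$. Thus
$$|\langle Y,f\rangle|=\Big|\sum\nolimits_{Q}\E\big[(Y-Y^{Q})f^{Q}\big]\Big|\leq2\|Y\|_{\infty}(\E W)^{1/2}\Big(\E\sum\nolimits_{Q\in I}(f^{Q})^{2}\Big)^{1/2}.$$
The last sum is at most $W\max_{Q}(f^{Q})^{2}$ and is uniformly integrable. So its expectation tends to $0$.
\end{proof}

\subsection{Jumps}

For a standard Borel space $X$, we write $L^{p}(\Omega\times X)$ for the $L^{p}$-space of the product of $\PP$ with counting measure. Its elements are Borel functions $w$ with $w(\omega,\cdot)$ countably supported. We have $\|w\|_{p}^{p}=\E\sum_{x}|w(\omega,x)|^{p}$, and $\|w\|_{\infty}$ is the essential supremum of $\sup_{x}|w(\omega,x)|$.

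The point of the next lemma is that the jumps can be reduced to a finite set by projections that commute with $\Sp$.

\begin{lem}
\label{L:jumps}
Suppose that $H_{B}^{c}=0$. Then there are a random absolutely continuous finite measure $\lambda$ on $B$, random finite sets $X^{\delta}\subset B$, and projections $J^{\delta}$ of $H_{B}$, with the following properties.
\begin{enumerate}
\item Each $J^{\delta}$ commutes with $\Sp$. As $\delta\downarrow0$, the sets $X^{\delta}$ increase and $J^{\delta}\uparrow1$.
\item For $f\in H_{B}$ and Borel $A\subset B$,
$$\Big((J^{\delta}f)^{A}-\sum\nolimits_{x\in X^{\delta}\cap A}\Delta f(x)\Big)^{2}\leq\delta^{-2}\lambda(A)\lambda_{f}(A).$$
\end{enumerate}
\end{lem}

\begin{proof}
We start with compensation. Let $\xi\in L^{1}\cap L^{2}(\Omega\times B)$, and put $V(A)=\sum_{x\in A}\xi(x)$. Assume that $V(A)$ is $\F_{A\cup R}$-measurable for all $A$, and that the random measure $E_{R}|V|$ is absolutely continuous. Then $V([0,t])-E_{R}V([0,t])$ is a martingale of finite variation with jumps $\xi$. Its terminal value
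$$I(\xi)=V(B)-E_{R}V(B)$$
therefore has norm $\|\xi\|_{2}$. It lies in $H_{B}$, by the dyadic description of this space.

Let $f\in H_{B}$, and let $\rho$ be a Lipschitz function that vanishes near $0$. Since $|\rho(x)|\leq Cx^{2}$, Lemma \ref{L:ac} shows that the construction applies to $\xi=\rho(\Delta f)$. Let $\rho$ tend to the identity, with $|\rho(x)|\leq|x|$. Then $I(\rho(\Delta f))$ converges to an element of $H_{B}$ that has the same jumps as $f$ and has norm $\|\Delta f\|_{2}$. This element is $f$, because $H_{B}^{c}=0$. Hence $\Delta$ is an isometry of $H_{B}$ onto a closed subspace $L\subset L^{2}(\Omega\times B)$, and $L$ is stable under the maps $\rho$. In particular $L$ is a sublattice. We transfer $\Sp$ to $L$ and make two observations.

First, $\ran E_{A}\subset L$ is stable under the maps $\rho$. Indeed, if $f$ is $\F_{A}$-measurable, then so are its martingale, the measure $V$, and $E_{R}V$.

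Second, $E_{A}$ preserves positivity in $L$. Indeed, for $\xi=\rho(\Delta f)\geq0$, the martingale of $E_{A}I(\xi)$ is
$$E_{A}V([0,t])-E_{A\cap R}E_{R}V([0,t]).$$
This is an increasing process minus a continuous one, so its jumps are nonnegative. Such $\xi$ are dense in the positive cone of $L$.

Lemma \ref{L:positive} now provides $h=\Delta b$, with $b\in H_{B}$, and a map $\Phi$. Put $X^{\delta}=\{x:h(x)>\delta\}$ and $\lambda=\lambda_{b}$. Let $J^{\delta}$ correspond to multiplication by $1_{\{h>\delta\}}$. By the first observation,
$$1_{\{\Phi\subset A\}}(h-\delta)^{+}=(E_{A}h-\delta)^{+}\in\ran E_{A}.$$
The remaining part of $(h-\delta)^{+}$ is supported off the support of $\ran E_{A}$, so it is annihilated by $E_{A}$. Thus $E_{A}(h-\delta)^{+}\leq(h-\delta)^{+}$, and \eqref{eq:band} shows that $J^{\delta}$ commutes with $\Sp$. As $h$ has full support, (1) follows.

We have $E_{R}|X^{\delta}\cap A|\leq\delta^{-2}\lambda(A)$. By the Cauchy--Schwarz inequality,
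$$\Big(E_{R}\sum\nolimits_{x\in X^{\delta}\cap A}|\Delta f(x)|\Big)^{2}\leq\delta^{-2}\lambda(A)\lambda_{f}(A).$$
So compensation applies to $\xi=1_{X^{\delta}\cap A}\Delta f$. Since $I(\xi)=(J^{\delta}f)^{A}$, this gives (2).
\end{proof}

We now treat all the points of a spectral set at once.

\begin{prop}
\label{P:atoms}
Assume (b). Let $\mathbf{U}=U_{1}\times\dots\times U_{k}$ be a box whose factors are cubes. There is a linear isometry $f\mapsto\hat f$ from $\ran\Sp(\mathbf{U})$ into $L^{2}(\Omega\times\mathbf{U})$ such that
\begin{equation}
\label{eq:atoms}
\sum\nolimits_{c\in\Q}\|f_{c}-Y_{c}\|^{2}\longrightarrow0
\end{equation}
as the mesh of the partition $\Q$ of $\mathbf{U}$ tends to $0$. Here $Y_{c}$ is the value of largest modulus that $\hat f$ takes on $c$, the positive one in case of a tie.
\end{prop}

\begin{proof}
Note that $\ran\Sp(\mathbf{U})\subset H_{U_{i}}$ for each $i$. Apply Lemma \ref{L:jumps} to each $U_{i}$, and mark the resulting objects by the index $i$. Put $X^{\delta}=\prod_{i}X_{i}^{\delta}$. For $c\in\Q$ define $r_{c,i}$ by
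\begin{equation}
\label{eq:remainder}
f_{c}=\sum\nolimits_{x\in X_{i}^{\delta}\cap c_{i}}\Delta_{i}f_{c}(x)+r_{c,i},
\end{equation}
and put $\varrho(\Q,\delta)=\sum_{c,i}r_{c,i}^{2}$. By Lemma \ref{L:jumps}(2),
$$\sum\nolimits_{c}r_{c,i}^{2}\leq2\sum\nolimits_{c}\big((1-J_{i}^{\delta})f_{c}\big)^{2}+2\delta^{-2}\max_{c}\lambda_{i}(c_{i})\cdot E_{M\setminus U_{i}}\sum\nolimits_{c}f_{c}^{2}.$$
Since $J_{i}^{\delta}$ commutes with $\Sp$, the first sum on the right has expectation $\|(1-J_{i}^{\delta})f\|^{2}$, whatever $\Q$ is. The second term tends to $0$ in probability with the mesh. Therefore $\varrho(\Q,\delta)$ is as small as we wish in probability, if first $\delta$ and then the mesh are small enough.

Define $f^{\Q}(F)=f_{c}$ for $F\in c\in\Q$. Fix $\delta$. With probability tending to $1$ as the mesh tends to $0$, distinct points of each $X_{i}^{\delta}$ are farther apart than the mesh. On this event \eqref{eq:remainder} gives two estimates. The first is
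\begin{equation}
\label{eq:tight}
\sum\nolimits_{c\cap X^{\delta}=\emptyset}f_{c}^{2}\leq\varrho(\Q,\delta).
\end{equation}
For the second, note that for $x\in c_{i}$ the jump $\Delta_{i}f_{c}(x)$ does not depend on the factor $c_{i}$. So if $\Q$ and $\Q'$ differ in one factor only, then
$$\sum\nolimits_{F\in X^{\delta}}\big(f^{\Q}(F)-f^{\Q'}(F)\big)^{2}\leq2\varrho(\Q,\delta)+2\varrho(\Q',\delta).$$
We change the factors one at a time, and use that $X^{\delta}$ grows as $\delta$ decreases. It follows that $f^{\Q}$ converges in probability on every $X^{\delta}$. Let $\hat f$ be the limit on $\bigcup_{\delta}X^{\delta}$, extended by zero. It is linear in $f$, and $\|\hat f\|_{2}\leq\|f\|$ by Fatou's lemma.

For the finitely many boxes that contain a point $F\in X^{\delta}$, both $f_{c}$ and $Y_{c}$ tend to $\hat f(F)$. For the other boxes we have \eqref{eq:tight}, and the sum of the $Y_{c}^{2}$ is at most $\sum_{F\notin X^{\delta}}\hat f(F)^{2}$. Hence $\sum_{c}(f_{c}-Y_{c})^{2}\to0$ in probability.

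Since $\sum_{c}Y_{c}^{2}\leq\sum_{F}\hat f(F)^{2}$, it remains to show that the sums $\sum_{c}f_{c}^{2}$ are uniformly integrable. This will give \eqref{eq:atoms}, and with it the isometry.

Order the cells of each $U_{i}$. Adding them one by one to $M\setminus U_{i}$ gives a filtration, and we denote its martingale difference operators by $d_{c_{i}}$. The operators $d_{c}=\prod_{i}d_{c_{i}}$ are mutually orthogonal projections, and $d_{c}f=f_{c}$. For any signs $\epsilon_{c_{i}}$, the operator $\sum_{c}(\prod_{i}\epsilon_{c_{i}})d_{c}$ is a product of $k$ martingale transforms. So its norm on $L^{4}$ is at most a constant $C_{k}$ \cite{Bur}. Averaging over independent signs and using Jensen's inequality,
$$\E\Big(\sum\nolimits_{c}(d_{c}u)^{2}\Big)^{2}\leq C_{k}^{4}\|u\|_{4}^{4}.$$
Now write $f=u+r$, with $u$ bounded and $\|r\|$ small, and use $\sum_{c}\|d_{c}r\|^{2}\leq\|r\|^{2}$.
\end{proof}

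\subsection{From point processes to $G$-continuous functions}

The group $G$ acts isometrically on $L^{p}(\Omega\times\C_{k})$ by $(gw)(\omega,F)=w(g^{-1}\omega,g^{-1}F)$. This action is not continuous. We identify a local point process $N$ with its indicator. Then $gN$ is again a local point process. We call $N$ {\bf regular} if $\|gN-N\|_{1}\to0$ as $g\to e$. Since the intensity is absolutely continuous, $N\cap C$ is then regular for every Borel set $C$.

\begin{lem}
\label{L:smoothing}
A regular local point process $N$ is an $L^{1}$-limit of bounded functions $w\geq0$ that lie in the closed span of the processes $g(N\cap C)$ and satisfy $\|gw-w\|_{\infty}\to0$ as $g\to e$. Consequently, the event $\{N\neq\emptyset\}$ belongs to the largest spatial factor.
\end{lem}

\begin{proof}
The last assertion follows from the first. Indeed, $u=\max_{F}w(\cdot,F)$ is $G$-continuous and $\|u-1_{\{N\neq\emptyset\}}\|_{1}\leq\|w-N\|_{1}$.

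We will use the following consequence of (L4). Suppose that $g$ and $g'$ are close to $e$ and agree on an open set $V$. Then
\begin{equation}
\label{eq:locality}
gw=g'w\quad\text{on }\Omega\times\C_{k}(gV)
\end{equation}
for every local point process $w$, and hence for every $w$ in their closed span. This holds because for compact $K\subset V$, the element $g^{-1}g'$ fixes both $K$ and $\F_{K}$.

Take $k$ disjoint charts. Let $O_{r}$ be the box whose factors are their centred balls of radius $r$. By splitting $N$, we may assume that $N\subset O_{1}$. For $a=(a_{i})$ near the identity of the Lie group $\mathrm{Aff}(\R^{d})^{k}$, use a cutoff to define $\tilde a\in G$. We require that $\tilde a$ depend continuously on $a$, be trivial when $a$ is, and agree with $a_{i}$ on the $i$-th ball of radius $4$. Let $\psi$ be a continuous probability density for left Haar measure, supported near the identity, and put
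$$w=\int\psi(a)\,\tilde aN\,da.$$
Then $0\leq w\leq1$ and $w$ is supported over $O_{2}$. Also $w\to N$ in $L^{1}$ as the support of $\psi$ shrinks. For $b$ near the identity, \eqref{eq:locality} gives $\tilde b\tilde aN=\widetilde{ba}N$. Therefore
$$\|\tilde bw-w\|_{\infty}\leq\sigma(b):=\|\psi(b^{-1}\,\cdot)-\psi\|_{1}.$$

Now let $g\in G$ be close to $e$. Let $\sigma_{g}$ be the supremum of $\sigma(b)$ over those $b$ whose $i$-th entry is a first order Taylor polynomial of $g$ at a point of the $i$-th ball of radius $4$. Then $\sigma_{g}\to0$ as $g\to e$. We claim that $\|gw-w\|_{\infty}\leq\sigma_{g}$, which will complete the proof.

Cover the balls of radius $3$ by grid cubes $Q$ of side $r$. Let $b_{Q}$ be the first order Taylor polynomial of $g$ at the centre of $Q$. Let $Q'$ be the concentric cube of side $(1-\theta)r$. Let $\chi_{Q}$ be a cutoff supported in $Q$, equal to $1$ on $Q'$, with gradient $O(1/(\theta r))$. Put
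$$g_{r}=g+\sum\nolimits_{Q}\chi_{Q}\cdot(b_{Q}-g).$$
Since $Dg$ is uniformly continuous, $g_{r}\to g$ in $G$ as $r\to0$, provided that $\theta\to0$ slowly enough.

On $Q'_{1}\cup\dots\cup Q'_{k}$, with one cube from each chart, $g_{r}$ agrees with $\tilde b$ for $b=(b_{Q_{i}})$. By \eqref{eq:locality}, $|g_{r}w-w|\leq\sigma_{g}$ over the image under $g_{r}$ of the box $\prod_{i}Q_{i}'$. These images cover $g_{r}O_{3}$ up to a set whose volume tends to $0$. Outside $g_{r}O_{3}$, both $w$ and $g_{r}w$ vanish. Finally, $g_{r}w\to gw$ in $L^{1}$, and $w$ and $gw$ have absolutely continuous intensities. Letting $r\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
By Proposition \ref{P:continuous} and Theorem \ref{T:cited}(1), each of (a) and (c) implies (b). Assume (b). Let $\mathbf{U}$ be a box of cubes, and let $f\in\ran\Sp(\mathbf{U}')$, where $\mathbf{U}'$ is a box that is relatively compact in $\mathbf{U}$. By Theorem \ref{T:spectral}, such vectors together with the constants span $L^{2}(\Omega)$.

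Let $\rho$ be continuous and vanish near $0$. By \eqref{eq:atoms}, for every box $C\subset\mathbf{U}$,
\begin{equation}
\label{eq:rho}
\sum\nolimits_{F\in C}\rho(\hat f(F))=\lim\sum\nolimits_{c}\rho(f_{c})\quad\text{in probability,}
\end{equation}
where $c$ runs over a partition of $C$ whose mesh tends to $0$. The right hand side is $\F_{[C]}$-measurable. Also by \eqref{eq:atoms}, $\E\sum_{F\in C}\hat f(F)^{2}=\|f_{C}\|^{2}$. It follows that for $s>0$ the sets
$$N_{s}^{\pm}=\{F:\pm\hat f(F)>s\}$$
are local point processes.

Formula \eqref{eq:rho} determines $\hat f$. For $g$ near $e$ we have $\pi(g)f\in\ran\Sp(\mathbf{U})$ and $(\pi(g)f)_{gc}=\pi(g)f_{c}$. Hence $\widehat{\pi(g)f}=g\hat f$, and so $\|g\hat f-\hat f\|_{2}=\|\pi(g)f-f\|$. Thus $N_{s}^{\pm}$ is regular for all but countably many $s$.

Let $\mathcal{G}$ be either the largest spatial factor or the factor generated by the local point processes. In both cases $\mathcal{G}$ contains the events $\{N_{s}^{\pm}\cap c\neq\emptyset\}$ for a dense set of $s$; in the first case this is Lemma \ref{L:smoothing}. So every $Y_{c}$ is $\mathcal{G}$-measurable. The conditional expectation onto $\mathcal{G}$ commutes with $\pi$, hence with $\Sp$. Therefore
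$$\|f-\E[f|\mathcal{G}]\|^{2}=\sum\nolimits_{c}\|f_{c}-\E[f_{c}|\mathcal{G}]\|^{2}\leq\sum\nolimits_{c}\|f_{c}-Y_{c}\|^{2}\longrightarrow0.$$
Thus $\mathcal{G}=\F$, which proves (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
A point process that is measurable with respect to a factor is local for that factor exactly when it is local for the whole action. Apply Theorem \ref{T:equiv} to the largest spatial factor and to the factor generated by the local point processes. This shows that each is contained in the other.
\end{proof}

\section{The Poisson factor}
\label{S:Poisson}

It is convenient to allow diffuse mass. A {\bf local measure} of order $k\geq0$ is a random finite measure $V$ on $\C_{k}$, with finite absolutely continuous intensity, whose restriction to $\C_{k}(A)$ is $\F_{A}$-measurable for every Borel set $A$. By ergodicity, local measures of order $0$ are deterministic. A nonzero local point process is never deterministic, since its intensity has no atoms.

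\begin{prop}
\label{P:Poisson}
Let $k\geq1$, and suppose that all local measures of order $k-1$ are deterministic. Then the following hold.
\begin{enumerate}
\item Every local measure of order $k$ that a.s. has no atoms is deterministic.
\item For every local point process $N$ of order $k$, the count $|N|$ is Poisson distributed.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a local measure of order $k$. For a Borel set $A\subset M$, define a random measure on $\C_{k-1}(M\setminus A)$ by
$$V^{A}(C)=V(\{F\cup\{x\}:F\in C,\ x\in A\}).$$
If $A'\cap A=\emptyset$, then the restriction of $V^{A}$ to $\C_{k-1}(A')$ is $\F_{A'\cup A}$-measurable. Since $E_{M\setminus A}E_{A'\cup A}=E_{A'}$, the random measure $E_{M\setminus A}V^{A}$ is a local measure of order $k-1$. By the hypothesis,
\begin{equation}
\label{eq:deterministic}
E_{M\setminus A}V^{A}=\E V^{A}.
\end{equation}

We first show that, almost surely,
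\begin{equation}
\label{eq:disjoint}
(V\otimes V)(\{(F,F'):F\neq F',\ F\cap F'\neq\emptyset\})=0.
\end{equation}
For such a pair, write $F'=F''\cup\{x\}$ with $x\notin F$. From a fixed countable base, choose a set $A$ that contains $x$ and misses $F\cup F''$. It thus suffices to show, for each $A$, that $V|_{\C_{k}(M\setminus A)}\otimes V^{A}$ gives no mass to $\{F\cap F''\neq\emptyset\}$. Condition on $\F_{M\setminus A}$. The first factor is measurable for this $\sigma$-algebra. By \eqref{eq:deterministic}, the second factor is replaced by a deterministic absolutely continuous measure. That measure gives no mass to the configurations that meet a given finite set. This proves \eqref{eq:disjoint}.

Choose a Borel bijection $\theta:M\to[0,1]$ that takes normalized volume to Lebesgue measure. Put $M_{t}=\theta^{-1}[0,t]$ and $V_{t}=V(\C_{k}(M_{t}))$. The process $V_{t}$ is increasing and adapted to $(\F_{M_{t}})$, and $\E V_{t}$ is continuous.

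We claim that $V_{t}-\E V_{t}$ is a martingale. Take $s=t_{0}<\dots<t_{n}=t$, and put $A_{i}=M_{t_{i}}\setminus M_{t_{i-1}}$. Then
$$V_{t}-V_{s}=\sum\nolimits_{i}V^{A_{i}}(\C_{k-1}(M_{t_{i-1}}))+r,$$
where $r$ is at most the mass of the configurations that have two points in the same $A_{i}$. So $\E r\to0$ as the subdivision becomes fine. By \eqref{eq:deterministic}, each term of the sum has constant conditional expectation given $\F_{M_{s}}$. This proves the claim.

A jump of $V_{t}$ at time $t$ is carried by configurations that contain the point $\theta^{-1}(t)$. By \eqref{eq:disjoint}, it consists of a single atom of $V$.

If $V$ has no atoms, then $V_{t}-\E V_{t}$ is a continuous martingale of finite variation, so it vanishes. Applying this to the restrictions of $V$ to Borel sets gives (1). If $V=N$, then $V_{t}$ is a counting process with unit jumps and a continuous deterministic compensator. By Watanabe's theorem \cite{Wat} (see also \cite[\S II.4]{JS}), such a process is a Poisson process. This gives (2).
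\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Let $k$ be the least order of a non-deterministic local measure $V$. By Proposition \ref{P:Poisson}(1), $V$ has atoms with positive probability. For small $\delta$, its atoms of mass greater than $\delta$ form a nonzero local point process. So $k$ is also the least order of a nonzero local point process.

Let $\mathcal{R}$ be the set of local point processes of order $k$, modulo a.s. equality, and put $\mu(N)=\E|N|$. The set $\mathcal{R}$ is closed under unions, intersections and differences, and under countable unions of finite total measure. It has no atoms, since we can restrict to subsets of $\C_{k}$.

By Proposition \ref{P:Poisson}(2), $\mathrm{Var}|N|=\mu(N)$ for all $N\in\mathcal{R}$. Hence disjoint processes have uncorrelated counts, and
\begin{equation}
\label{eq:variance}
\mu(N\triangle N')=\mathrm{Var}(|N|-|N'|).
\end{equation}
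Thus $\mathcal{R}$ is separable. By Carath\'eodory's isomorphism theorem, it is the ring of sets of finite measure in a standard non-atomic $\sigma$-finite measure space $(Z,\mu)$. The counts $P_{N}=|N|$, with $P_{A}=\infty$ for sets $A$ of infinite measure, form a Poisson point process with base $(Z,\mu)$.

The group $G$ acts on $\mathcal{R}$, and $|gN|=\pi(g)|N|$. By \eqref{eq:variance}, every $N\in\mathcal{R}$ is regular, so we obtain a measure preserving action $G\curvearrowright(Z,\mu)$. The factor generated by the counts is Poissonian with this base action. The measure $\mu$ is infinite, since otherwise $P_{Z}$ would be a nonconstant invariant function.

Finally, $L^{1}(Z)$ is the closed span of $\mathcal{R}$ in $L^{1}(\Omega\times\C_{k})$, and this identification preserves the norm $\|\cdot\|_{\infty}$. By Lemma \ref{L:smoothing}, the integrable $G$-continuous functions are dense in $L^{1}(Z)$. By Theorem \ref{T:cited}(2), the base action is isomorphic to a locally finite Polish action. By Theorem \ref{T:cited}(3), our factor is its spatial Poisson suspension.
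\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If the action is not whirly, then its largest spatial factor is nontrivial. By Theorem \ref{T2}(1) there is a nonzero local point process, and Theorem \ref{T2}(2) provides the required factor. Conversely, a spatial Poisson suspension is a nontrivial spatial action, so it is not a factor of a whirly action.
\end{proof}

\section{Open problems}
\label{S:open}

Some restriction on the regularity is necessary in Theorem \ref{T2}. White noise on $M$ is a random distributional half-density, and $\mathrm{Diff}^{\infty}_{o}(M)$ acts on it spatially. Its spaces $H_{B}$ consist of Wiener integrals, so $H_{B}=H_{B}^{c}$. The proof of Proposition \ref{P:continuous}(2) then shows that it has no nonzero local point process.

\begin{question}
For which $r$ and $d$ do Theorems \ref{T1} and \ref{T2} hold for $\mathrm{Diff}^{r}_{o}(M)$?
\end{question}

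Theorem \ref{T2} identifies the law of the local point processes of least order. It does not give a formula for the joint law of those of higher order.

\begin{question}
Can every ergodic spatial probability preserving action of $G$ be obtained as a factor of an iterated construction, in which independent Poisson processes and labels are attached to the finite sets of points already constructed?
\end{question}

On the other side of the dichotomy we ask the following.

\begin{question}
Is every whirly action of $G$ a factor of a Gaussian action?
\end{question}

\appendix

\section{The local spectral gap}
\label{A:gap}

We prove Proposition \ref{P:gap}. The statement is invariant under homotheties, so let $B$ be the unit ball and let $W=2B$. We may assume that $\eta\leq\frac16$ and prove the proposition with $6\eta$ in place of $\eta$.

Let $\phi_{\pm}$ be the homothety of ratio $\frac18$ that fixes $p_{\pm}=\pm\frac12e_{1}$. The balls $\phi_{\pm}W$ are disjoint and lie in $B$. Let $X_{\pm}$ be a smooth field, compactly supported in $W$, that equals $-(\log8)(x-p_{\pm})$ on $B$. Then $\exp X_{\pm}=\phi_{\pm}$ on $B$.

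For a word $\sigma\in\{\pm\}^{j}$ put $\phi_{\sigma}=\phi_{\sigma_{1}}\cdots\phi_{\sigma_{j}}$. For a diffeomorphism $g$ put $g_{\sigma}=\phi_{\sigma}g\phi_{\sigma}^{-1}$. For fixed $j$, the balls $W_{\sigma}=\phi_{\sigma}W$ are disjoint and have radius $2\cdot8^{-j}$. Define
$$t_{\sigma,a}=\big(\exp(X_{a}/m_{j})\big)_{\sigma},\qquad m_{j}=m(j+1)^{3},\qquad\sigma\in\{\pm\}^{j},\ a\in\{\pm\}.$$
We call the elements $t_{\sigma,a}^{\pm1}$ the \emph{letters of level $j$}. They satisfy $|t_{\sigma,a}^{\pm1}|\leq C_{0}/m_{j}$. Fix the integer $m$ so large that
\begin{equation}
\label{eq:m}
\exp\Big(C_{0}\sum\nolimits_{j\geq0}(j+1)/m_{j}\Big)\leq1+\eta.
\end{equation}
Let $\Sigma_{J}$ be the list of letters of level at most $J$, and put
$$\Lambda_{J}=\sum_{s\in\Sigma_{J}}(1-\pi(s)),\qquad\mathcal{E}(w)=\sup_{J}\langle\Lambda_{J}w,w\rangle=\sum_{\sigma,a}\|\pi(t_{\sigma,a})w-w\|^{2}.$$

\begin{lem}
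\label{L:poincare}
There is $C=C(\eta,d)$ such that $\|w-\Pi_{B}w\|^{2}\leq C\mathcal{E}(w)$ for all $w$.
\end{lem}

\begin{proof}
Let $\|w\|=1$ and $g\in\Gamma_{B}$. Let $\alpha_{j}$ be the average of $\|\pi(g_{\sigma})w-w\|$ over $\sigma\in\{\pm\}^{j}$.

We first show that $\alpha_{j}\to0$. By the triangle inequality we may assume that $g=\exp Y$. Given $\delta>0$, let $h=\exp(Y/l)$. Choose $l$ so large that every product of elements $h_{\sigma}^{\pm1}$, over distinct words of a common length, moves $w$ by at most $\delta$. This is possible because the supports are disjoint. The operators
$$D_{\sigma}=\tfrac14\big(2-\pi(h_{\sigma})-\pi(h_{\sigma})^{-1}\big),\qquad\sigma\in\{\pm\}^{j},$$
commute and lie between $0$ and $1$. The product $\prod_{\sigma}(1-D_{\sigma})$ is a convex combination of the products just considered. So with $D=\sum_{\sigma}D_{\sigma}$ we have $\langle(1-e^{-D})w,w\rangle\leq\delta$.

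The average of the operators $(\pi(g_{\sigma})-1)^{*}(\pi(g_{\sigma})-1)$ commutes with $D$. It is at most $4$ and at most $4l^{2}2^{-j}D$. When $2^{j}\geq l^{2}$, it is therefore at most $4\min(1,D)\leq8(1-e^{-D})$. Thus $\alpha_{j}^{2}\leq8\delta$ for large $j$.

Next, since $g$ is supported in $B$, we have $g_{\sigma a}=t_{\sigma,a}^{m_{j}}\,g_{\sigma}\,t_{\sigma,a}^{-m_{j}}$. Hence
$$\|\pi(g_{\sigma})w-w\|\leq\|\pi(g_{\sigma a})w-w\|+2m_{j}\|\pi(t_{\sigma,a})w-w\|.$$
Averaging over $\sigma$ and $a$, and using the Cauchy--Schwarz inequality,
$$\alpha_{j}\leq\alpha_{j+1}+2m_{j}2^{-(j+1)/2}\mathcal{E}(w)^{1/2}.$$
Summing over $j$ gives $\|\pi(g)w-w\|^{2}\leq C\mathcal{E}(w)$, with $C$ independent of $g$. By (L2), $\Pi_{B}w$ lies in the closed convex hull of $\pi(\Gamma_{B})w$, and the lemma follows.
\end{proof}

For $\tau>0$, form a random word $s_{1},s_{2},\dots,s_{n}$ as follows. At each step, stop with probability $1/(1+\tau|\Sigma_{J}|)$. Otherwise append a uniformly chosen letter of $\Sigma_{J}$. Put $\gamma_{i}=s_{i}\cdots s_{1}$ and $\gamma=\gamma_{n}$. Summing a geometric series gives
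$$\E\pi(\gamma)=R_{J}:=(1+\tau\Lambda_{J})^{-1}.$$

\begin{lem}
\label{L:walk}
There is $\tau=\tau(d)>0$ such that for every $J$, with probability at least $\frac12$, we have $|\gamma_{i}|\leq\eta$ for all $i$.
\end{lem}

\begin{proof}
Let $Z_{j}$ be an $8^{-j}$-dense subset of $W$ with at most $C_{d}8^{dj}$ points. For $z\in Z_{j}$, call step $i$ a \emph{$(j,z)$-hit} if $s_{i}=t_{\sigma,a}^{\pm1}$ has level $j$ and $W_{\sigma}$ is within distance $2\cdot8^{-j}$ of $\gamma_{i-1}(z)$.

Whatever the past, at most $A=4\cdot3^{d}$ letters produce a $(j,z)$-hit. So at each step, such a hit is at most $A\tau$ times as likely as stopping. The probability of more than $j$ such hits is therefore at most $(A\tau)^{j+1}$. Choose $\tau$ with $\sum_{j}C_{d}8^{dj}(A\tau)^{j+1}\leq\frac12$. Then, with probability at least $\frac12$, there are at most $j$ hits for every $(j,z)$.

On this event we prove $|\gamma_{i}|\leq\eta$ by induction on $i$. By the induction hypothesis, all the earlier $\gamma_{i'}$ are $2$-Lipschitz. Let $x\in W$. By the chain rule, $D\gamma_{i}(x)$ is the product of the matrices $Ds_{i'}(\gamma_{i'-1}x)$, $i'\leq i$. Let $z\in Z_{j}$ be within $8^{-j}$ of $x$. A factor of level $j$ can differ from $I$ only if the corresponding step is a $(j,z)$-hit. So there are at most $j$ such factors, each within $C_{0}/m_{j}$ of $I$. Now \eqref{eq:m} gives $\|D\gamma_{i}(x)-I\|\leq\eta$.
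\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gap}]
Cut the random word just after the first $i$ for which $|\gamma_{i}|>\eta$, and repeat this with the rest of the word. This writes $\gamma$ as a product of $\ell$ pieces $\gamma^{(1)},\dots,\gamma^{(\ell)}$, the last of which may be empty. Each piece satisfies $|\gamma^{(i)}|\leq(1+\eta)^{2}-1\leq3\eta$, and its inverse has size at most $6\eta$. The word has no memory, so Lemma \ref{L:walk} gives $\PP(\ell>i)\leq2^{-i}$. Hence $\E\ell^{2}\leq6$.

Let $\nu_{J}$ be the measure $\frac16\E\big[\ell\sum_{i}\delta_{\gamma^{(i)}}\big]$, completed to a probability by adding mass at $e$. By the triangle and Cauchy--Schwarz inequalities,
$$\int\|\pi(g)w-w\|^{2}d\nu_{J}(g)\geq\tfrac16\E\|\pi(\gamma)w-w\|^{2}=\tfrac13\langle(1-R_{J})w,w\rangle.$$
Therefore the operator $T_{J}=\int\frac14(2+\pi(g)+\pi(g)^{-1})\,d\nu_{J}(g)$ satisfies
$$0\leq T_{J}\leq1-\tfrac1{12}(1-R_{J}).$$

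The operators $R_{J}$ decrease to an operator $R_{\infty}$. Given $v$, put $w=R_{\infty}v$. For $J'\leq J$ we have
$$\|R_{J}v\|^{2}+\tau\langle\Lambda_{J'}R_{J}v,R_{J}v\rangle\leq\langle v,R_{J}v\rangle.$$
Letting $J\to\infty$ and then $J'\to\infty$ gives $\|w\|^{2}+\tau\mathcal{E}(w)\leq\langle v,w\rangle$. Put $c=\tau/C$ and $S=1+c(1-\Pi_{B})$. By Lemma \ref{L:poincare}, $\langle Sw,w\rangle\leq\langle v,w\rangle$. By the Cauchy--Schwarz inequality, $\langle v,w\rangle\leq\langle S^{-1}v,v\rangle$. Thus
$$1-R_{\infty}\geq1-S^{-1}=\frac{c}{1+c}(1-\Pi_{B}).$$
Any weak limit point $T_{B}$ of the $T_{J}$ now has the required properties, with $\kappa=c/(12(1+c))$.
\end{proof}

\end{document}
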